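\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\underline{m}}
\newcommand{\nn}{\underline{n}}
\newcommand{\xx}{\underline{x}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fdeg}{\operatorname{fdeg}}

\begin{document}
\title[Ax-Katz beyond Prime Exponent]
{The Group-Theoretic Ax-Katz Theorem beyond Prime Exponent: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Schauz bounded from below the $p$-adic valuation of the number of common
zeros of maps of given functional degrees between finite commutative $p$-groups. We
give a short, self-contained proof of their theorem. It takes place in the integral
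group ring of the codomain, and it uses only Newton's interpolation formula and one
inequality for binomial coefficients, applied once to the domain and once to the
codomain. Both cases of the theorem follow by substitution from a single estimate
with a free parameter, so no discrete optimization is needed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Notation and Terminology}
We fix a prime $p$ and write $\ord_p$ for the $p$-adic valuation, with
$\ord_p(0)=\infty$. We put $\N:=\{0,1,2,\dotsc\}$ and $\Z^+:=\N\setminus\{0\}$, and
for $\xx,\nn\in\N^N$ we abbreviate
\[
|\nn|\,:=\,n_1+\dotsb+n_N\quad\text{and}\quad
\binom{\xx}{\nn}\,:=\,\binom{x_1}{n_1}\dotsm\binom{x_N}{n_N}.
\]
Let $f:A\to B$ be a map of commutative groups. For $a\in A$, the map $\Delta_af$
sends $x$ to $f(x+a)-f(x)$. We say that $f$ has \textbf{functional degree} at most
$d\in\N$, and write $\fdeg(f)\leq d$, if
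\[
\Delta_{a_1}\dotsm\Delta_{a_{d+1}}f\,=\,0
\quad\text{for all $a_1,\dotsc,a_{d+1}\in A$.}
\]
The set of common zeros of maps $f_1,\dotsc,f_r$ on $A$ is
$Z_A(f_1,\dotsc,f_r)$.

\subsection{The Story of the Theorem}
The starting point is the following strengthening of the Chevalley-Warning Theorem,
which we quote for prime fields only.

\begin{thm}[Ax \cite{Ax64}, Katz \cite{Katz71}]\label{AK}
If $f_1,\dotsc,f_r\in\F_p[x_1,\dotsc,x_N]$ have positive degrees $d_1,\dotsc,d_r$,
then
\[
\ord_p\bigl(\#Z_{\F_p^N}(f_1,\dotsc,f_r)\bigr)\,\geq\,
\biggl\lceil\frac{N-(d_1+\dotsb+d_r)}{\max_j d_j}\biggr\rceil.
\]
\end{thm}

\noindent Wilson \cite{Wilson06} found an elementary proof. He approximates periodic
functions modulo a power of $p$ by integer-valued polynomials, whose coefficients are
controlled by congruences of Fleck and Weisman \cite{Weisman77}. Sun \cite{Sun06} and
Grynkiewicz \cite{Grynkiewicz23} carried this method over to systems of congruences
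with varying prime power moduli. Aichinger and Moosbauer \cite{AM21} developed the
calculus of functional degrees and obtained a Chevalley-Warning Theorem for finite
commutative $p$-groups. Clark and Schauz joined these two lines of work, first for
domains of exponent $p$ \cite{CS2} and then for all finite commutative $p$-groups
\cite{CS3}.

The last result is the subject of this note. Its proof in \cite{CS3}, the only one we
know of, approximates the indicator function of the zero set in Wilson's manner. For
this it draws on coefficient estimates from \cite{CS1,CS2}, which rest on the work of
Weisman and Wilson, and on degree estimates from \cite{AM21}. The outcome is a pair of
nested minimization problems, which are solved in \cite[\S\S4--5]{CS3} with the help
of conjugate partitions \cite[\S6]{CS3}. A simpler argument of Clark and Triantafillou
is described in \cite[\S2.3]{CS3}, but according to that description it gives a weaker
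bound in general.

\subsection{The Main Theorem}
Let $N$, $r$ and all $\alpha_i,\beta_j,d_j$ be positive integers. We consider
\[
A\,=\,\bigoplus_{i=1}^N\Z/p^{\alpha_i}\Z\quad\text{and}\quad
f_j:A\to\Z/p^{\beta_j}\Z\ \ \text{with}\ \ \fdeg(f_j)\leq d_j
\quad(1\leq j\leq r),
\]
numbered so that $d_1p^{\beta_1}\geq d_jp^{\beta_j}$ for all $j$. (A map into a
noncyclic $p$-group can be replaced by its coordinates, so cyclic codomains are no
restriction.) Put
\[
\alpha\,:=\,\sum_{i=1}^N\alpha_i\quad\text{and}\quad
\mathcal B\,:=\,\sum_{j=1}^rd_j\frac{p^{\beta_j}-1}{p-1}\,.
\]
Let $D_1\leq D_2\leq\dotsb\leq D_\alpha$ be the list
\[
1,p,\dotsc,p^{\alpha_1-1},\ \ 1,p,\dotsc,p^{\alpha_2-1},\ \ \dotsc,\ \
1,p,\dotsc,p^{\alpha_N-1}
\]
after sorting. Finally, with $L:=\beta_1+\lfloor\log_p(d_1)\rfloor$ and
$\breve\alpha_i:=\min\{\alpha_i,L\}$, put
\[
\breve\alpha\,:=\,\sum_{i=1}^N\breve\alpha_i\quad\text{and}\quad
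\breve{\mathcal A}\,:=\,\sum_{i=1}^N\frac{p^{\breve\alpha_i}-1}{p-1}\,.
\]
These are the parameters of \cite{CS3}, and the main theorem of that paper reads as
follows.

\begin{thm}[Clark-Schauz {\cite[Thm.\ 1.6]{CS3}}]\label{MAIN}
In this setting,
\[
\ord_p\bigl(\#Z_A(f_1,\dotsc,f_r)\bigr)\,\geq\,
\begin{cases}
\displaystyle\biggl\lceil\frac{\breve{\mathcal A}-\mathcal B}{d_1p^{\beta_1-1}}
 \biggr\rceil+\alpha-\breve\alpha
 &\text{if $\breve{\mathcal A}>\mathcal B$,}\\[12pt]
\alpha-\max\{1\leq t\leq\alpha\mid D_1+\dotsb+D_t\leq\mathcal B\}
 &\text{if $\breve{\mathcal A}\leq\mathcal B$.}
\end{cases}
\]
\end{thm}

\noindent We obtain it from an inequality without cases or rounding.

\begin{thm}\label{LINEAR}
In the same setting, for every real number $M\geq d_1p^{\beta_1-1}$,
\[
M\cdot\ord_p\bigl(\#Z_A(f_1,\dotsc,f_r)\bigr)\,\geq\,
\sum_{t=1}^{\alpha}\min\{M,D_t\}\,-\,\mathcal B\,.
\]
\end{thm}

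\noindent The first bound of Theorem \ref{MAIN} comes from the smallest admissible
$M$, and the second comes from taking for $M$ one of the $D_t$. The gain is that
$\sum_t\min\{M,D_t\}$ is a sum over the cyclic factors of $A$, while $\mathcal B$ is a
sum over the maps $f_j$. Each factor and each map can thus be treated separately.

\subsection{Schedule and Sources of the Proof}
Section \ref{sec.prep} contains two elementary lemmas. In Section \ref{sec.proofs} we
prove Theorem \ref{LINEAR} and deduce Theorem \ref{MAIN}. No result from the
literature is assumed.

Several of the ingredients are not new. Lifting the $f_j$ to integer-valued
polynomials, and summing products of binomial coefficients over a box, is taken from
\cite[Lemma 4]{Wilson06} and \cite[\S3]{CS3}. Calculating in a group ring with the
elements $[b]-1$ is familiar from Olson \cite{Olson69} and from
\cite{Wilson06,AM21,CS1}. The sum that we expand resembles the $T$-adic exponential
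sums of Liu and Wan \cite{LW09}, and $M$ plays the part of a Lagrange multiplier. Our
contribution is the linear form of the bound in Theorem \ref{LINEAR}, together with
the observation that one inequality, Lemma \ref{Lem.binom}, does the work of both the
minimizations and Weisman's congruence.

\section{Two Preparatory Lemmas}\label{sec.prep}

\subsection{Lifts and Sums}
We write $\xx\mapsto\bar x$ for the quotient map $\N^N\to A$. It maps the box
\[
X\,:=\,\prod_{i=1}^N\{0,1,\dotsc,p^{\alpha_i}-1\}
\]
bijectively onto $A$.

\begin{lemma}\label{Lem.Newton}
Let $d\in\N$ and $q\in\Z^+$.
\begin{itemize}
\item[a)] If $f:A\to\Z/q\Z$ has $\fdeg(f)\leq d$, then there is a polynomial
$F\in\Q[x_1,\dotsc,x_N]$ of degree at most $d$ such that, for all $\xx\in\N^N$, the
value $F(\xx)$ lies in $\N$ and represents the residue class $f(\bar x)$.
\item[b)] If $G\in\Q[x_1,\dotsc,x_N]$ has degree at most $d$ and
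$G(\N^N)\subseteq\Z$, then $\sum_{\xx\in X}G(\xx)$ is a $\Z$-linear combination of the
numbers
\[
\prod_{i=1}^N\binom{p^{\alpha_i}}{n_i+1}
\quad\text{with $\nn\in\N^N$ and $|\nn|\leq d$.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be a map from $\N^N$ to a commutative group. Let $\Delta_i$ be the difference
operator along the $i^{\text{th}}$ unit vector, and put
$\Delta^{\nn}:=\Delta_1^{n_1}\dotsm\Delta_N^{n_N}$. Since $1+\Delta_i$ is the shift
by that vector, the binomial theorem gives Newton's formula
\begin{equation}\label{eq.Newton}
g(\xx)\,=\,\bigl((1+\Delta_1)^{x_1}\dotsm(1+\Delta_N)^{x_N}g\bigr)(\underline0)
\,=\,\sum_{\nn\in\N^N}\binom{\xx}{\nn}\,\Delta^{\nn}g(\underline0)\,.
\end{equation}

\noindent a) Take $g(\xx):=f(\bar x)$. As $\fdeg(f)\leq d$, we have $\Delta^{\nn}g=0$
for $|\nn|>d$. Choose representatives $c_{\nn}\in\N$ of the classes
$\Delta^{\nn}g(\underline0)$, and put
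$F:=\sum_{|\nn|\leq d}c_{\nn}\binom{\xx}{\nn}$.\smallskip

\noindent b) Take $g:=G$. The numbers $\Delta^{\nn}G(\underline0)$ are integers, and
they vanish for $|\nn|>d$ because each $\Delta_i$ lowers degrees. Now sum
\eqref{eq.Newton} over $X$, using
$\sum_{x=0}^{s-1}\binom{x}{n}=\binom{s}{n+1}$ in each coordinate.
\end{proof}

\subsection{An Inequality for Binomial Coefficients}

\begin{lemma}\label{Lem.binom}
For all $a,k\in\Z^+$ and every real number $M>0$,
\[
M\ord_p\binom{p^a}{k}+\frac{k-1}{p-1}\,\geq\,\sum_{h=0}^{a-1}\min\{M,p^h\}\,.
\]
\end{lemma}

\begin{proof}
If $k>p^a$, the left side is infinite. Otherwise $\mu:=\ord_p(k)\leq a$. The identity
$k\binom{p^a}{k}=p^a\binom{p^a-1}{k-1}$ shows that
$\ord_p\binom{p^a}{k}\geq a-\mu$, and we also have $k\geq p^\mu$. So the left side is
at least
\[
(a-\mu)M+\frac{p^\mu-1}{p-1}\,=\,\sum_{\mu\leq h<a}M\,+\sum_{0\leq h<\mu}p^h
\,\geq\,\sum_{h=0}^{a-1}\min\{M,p^h\}\,.\qedhere
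\]
\end{proof}

\section{Reduction in the Group Ring}\label{sec.proofs}

\noindent From now on, $Z:=Z_A(f_1,\dotsc,f_r)$ and $q_j:=p^{\beta_j}$.

\subsection{The Proof of Theorem \ref{LINEAR}}
Put $B:=\bigoplus_{j=1}^r\Z/q_j\Z$, with standard generators $e_1,\dotsc,e_r$. The
group ring $\Z[B]$ has the $\Z$-basis $([b])_{b\in B}$, with $[b][b']=[b+b']$ and
$[0]=1$. We set $y_j:=[e_j]-1$ and $y^{\mm}:=y_1^{m_1}\dotsm y_r^{m_r}$. The number
$\#Z$ is the coefficient of $[0]$ in
\[
S\,:=\,\sum_{x\in A}\bigl[(f_1(x),\dotsc,f_r(x))\bigr]\,\in\,\Z[B]\,.
\]

\begin{proof}[Proof of Theorem \ref{LINEAR}]
A \textbf{term} is an expression $c\,y^{\mm}$ with $c\in\Z$ and $\mm\in\N^r$. We call
it \textbf{reduced} if $m_j<q_j$ for all $j$, and we define its \textbf{weight} to be
\[
M\ord_p(c)+\frac{d_1m_1+\dotsb+d_rm_r}{p-1}\,.
\]
Both notions refer to the pair $(c,\mm)$, not to the element of $\Z[B]$ that it
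represents. Put
\[
W\,:=\,\sum_{t=1}^\alpha\min\{M,D_t\}
\,=\,\sum_{i=1}^N\sum_{h=0}^{\alpha_i-1}\min\{M,p^h\}\,.
\]

\noindent\textbf{Step 1:} \emph{$S$ is a finite sum of terms of weight at least $W$.}

Let $F_j$ be a lift of $f_j$ of degree at most $d_j$, as in Lemma
\ref{Lem.Newton}\,a. By the binomial theorem,
\[
S\,=\,\sum_{\xx\in X}\prod_{j=1}^r(1+y_j)^{F_j(\xx)}
\,=\,\sum_{\mm\in\N^r}c_{\mm}\,y^{\mm}\quad\text{with}\quad
c_{\mm}\,:=\,\sum_{\xx\in X}\prod_{j=1}^r\binom{F_j(\xx)}{m_j},
\]
and only finitely many $c_{\mm}$ are nonzero. Fix $\mm$ and put
$d:=d_1m_1+\dotsb+d_rm_r$. The polynomial $\prod_j\binom{F_j}{m_j}$ has degree at most
$d$ and takes integer values on $\N^N$. Hence, by Lemma \ref{Lem.Newton}\,b, there is
an $\nn$ with $|\nn|\leq d$ and
$\ord_p(c_{\mm})\geq\sum_i\ord_p\binom{p^{\alpha_i}}{n_i+1}$. Applying Lemma
\ref{Lem.binom} with $a=\alpha_i$ and $k=n_i+1$, we get
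\[
M\ord_p(c_{\mm})+\frac{d}{p-1}\,\geq\,
\sum_{i=1}^N\biggl(M\ord_p\binom{p^{\alpha_i}}{n_i+1}+\frac{n_i}{p-1}\biggr)
\,\geq\,W.
\]

\noindent\textbf{Step 2:} \emph{In $\Z[B]$, every term is a finite sum of reduced
terms of no smaller weight.}

If $m_j\geq q_j$ for some $j$, then the relation $(1+y_j)^{q_j}=1$ gives
\[
c\,y^{\mm}\,=\,\sum_{k=1}^{q_j-1}-c\binom{q_j}{k}\,
y_1^{m_1}\dotsm y_j^{m_j-(q_j-k)}\dotsm y_r^{m_r}.
\]
Each new term has smaller total degree. To compare weights, apply Lemma
\ref{Lem.binom} with $a=\beta_j$ and with $M/d_j$ in place of $M$. Since
$M/d_j\geq p^{\beta_j-1}$, the right side of that lemma equals $(q_j-1)/(p-1)$, so
\[
M\ord_p\binom{q_j}{k}\,\geq\,\frac{d_j(q_j-k)}{p-1}\,.
\]
Thus the weight gained in the coefficient makes up for the weight lost in the
exponent. The claim follows by induction on $|\mm|$.\smallskip

\noindent\textbf{Step 3:} By Steps 1 and 2, $S$ is a finite sum of reduced terms
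$c\,y^{\mm}$ of weight at least $W$. In each of them $m_j\leq q_j-1$ for all $j$, so
\[
M\ord_p(c)\,\geq\,W-\sum_{j=1}^rd_j\frac{q_j-1}{p-1}\,=\,W-\mathcal B\,.
\]
Comparing coefficients of $[0]$, we see that $\#Z$ is a $\Z$-linear combination of
these numbers $c$. Therefore $M\ord_p(\#Z)\geq W-\mathcal B$.
\end{proof}

\subsection{The Proof of Theorem \ref{MAIN}}
It remains to choose $M$.

\begin{proof}[Proof of Theorem \ref{MAIN}]
We may assume $Z\neq\emptyset$, so that $\ord_p(\#Z)$ is an integer. Put
$M_0:=d_1p^{\beta_1-1}$. For $h\in\N$ we have $p^h\leq M_0$ if and only if $h<L$. So
the entries $D_t\leq M_0$ are the powers $p^h$ with $0\leq h<\breve\alpha_i$, for
$1\leq i\leq N$. In other words,
\begin{equation}\label{eq.breve}
D_t\leq M_0\iff t\leq\breve\alpha\,,\quad\text{and}\quad
D_1+\dotsb+D_{\breve\alpha}\,=\,\breve{\mathcal A}\,.
\end{equation}

\noindent\textbf{Case 1, $\breve{\mathcal A}>\mathcal B$\,:} By \eqref{eq.breve},
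Theorem \ref{LINEAR} with $M=M_0$ reads
\[
M_0\ord_p(\#Z)\,\geq\,\breve{\mathcal A}+(\alpha-\breve\alpha)M_0-\mathcal B\,.
\]
Divide by $M_0$ and round up.\smallskip

\noindent\textbf{Case 2, $\breve{\mathcal A}\leq\mathcal B$\,:} Put
$\tau:=\max\{1\leq t\leq\alpha\mid D_1+\dotsb+D_t\leq\mathcal B\}$. By
\eqref{eq.breve}, this maximum exists and $\tau\geq\breve\alpha$. If $\tau=\alpha$,
the asserted bound is $0$. Otherwise $M:=D_{\tau+1}>M_0$, again by \eqref{eq.breve}.
Theorem \ref{LINEAR} and the maximality of $\tau$ then give
\[
M\ord_p(\#Z)\,\geq\,(D_1+\dotsb+D_{\tau+1}-\mathcal B)+(\alpha-\tau-1)M
\,>\,(\alpha-\tau-1)M.
\]
Hence $\ord_p(\#Z)\geq\alpha-\tau$.
\end{proof}

\subsection{Comparison with Earlier Results}
The following remarks are not needed for the proofs.

\begin{remark}
Theorems \ref{MAIN} and \ref{LINEAR} are equivalent. Indeed, for every
$1\leq s\leq\alpha$,
\[
\frac1M\biggl(\,\sum_{t=1}^\alpha\min\{M,D_t\}-\mathcal B\biggr)\,\leq\,
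\alpha-s+\frac{D_1+\dotsb+D_s-\mathcal B}{M}\,.
\]
Taking $s=\breve\alpha$ in Case 1 and $s=\tau$ in Case 2 shows that no $M\geq M_0$
improves on Theorem \ref{MAIN}. Other known results can be read off directly. If $A$
has exponent $p$, then all $D_t$ equal $1$, and $M=M_0$ gives
$\ord_p(\#Z)\geq(N-\mathcal B)/M_0$. This is \cite[Thm.\ 1.7]{CS2}, which contains
Theorem \ref{AK}. For general $A$, any $M\geq\max\{M_0,D_\alpha\}$ shows that $p$
divides $\#Z$ whenever $D_1+\dotsb+D_\alpha>\mathcal B$. This is the
Chevalley-Warning statement \cite[Cor.\ 1.7]{CS3}.
\end{remark}

\begin{remark}
Step 2 reproves the congruence that the proofs in Wilson's style take as input. Let
$r=d_1=1$, $q=p^\beta$ and $M=p^{\beta-1}$. Applying Step 2 to the term $y_1^n$ and
reading off the coefficient of $[b]$ gives
\[
\ord_p\Biggl(\,\sum_{k\equiv b\ (\mathrm{mod}\ q)}(-1)^k\binom nk\Biggr)
\,\geq\,\biggl\lceil\frac{n-q+1}{(p-1)p^{\beta-1}}\biggr\rceil
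\,=\,\biggl\lfloor\frac{n-p^{\beta-1}}{(p-1)p^{\beta-1}}\biggr\rfloor,
\]
which is Weisman's theorem \cite{Weisman77}.
\end{remark}

\end{document}
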